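\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Fano threefolds with the smallest alpha invariant]{K-semistable terminal Fano threefolds with the smallest alpha invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

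\begin{abstract}
We determine the K-semistable terminal Fano threefolds with alpha invariant $\frac14$ up to cyclic quotients, explicitly in large degree and numerically in small degree. Five numerical types are possible. Three of them occur, and the other two are left open. We also classify the K-semistable log del Pezzo surfaces with alpha invariant $\frac13$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. A normal projective variety $X$ is \emph{$\bQ$-Fano} if it is klt and $-K_X$ is ample. Its \emph{alpha invariant} is
\[
\alpha(X)=\inf\{\lct(X;D)\mid 0\le D\sim_\bQ -K_X\}.
\]
Fujita and Odaka \cite[Theorem 3.5]{FO} showed that $\alpha(X)\ge\frac1{n+1}$ when $X$ is K-semistable of dimension $n$. Jiang \cite{Jia} proved that $\bP^n$ is the only manifold attaining this bound, and began the study of the singular case. He treated surfaces with du Val singularities, and obtained the following for threefolds.

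\begin{thm}[{\cite[Theorem 1.5]{Jia}}]\label{jiang}
Let $X$ be a K-semistable $\bQ$-factorial terminal Fano threefold with $\rho(X)=1$ and $h^0(-K_X)\ge22$. If $\alpha(X)=\frac14$, then $X\cong\bP^3$.
\end{thm}

Liu and Zhuang \cite{LZ} later characterized the equality case in every dimension: $X$ degenerates to an orbifold cone over a K-semistable log Fano pair. Their result does not say which of these cones deform to varieties with mild singularities. The recent papers \cite{LZ26,Wu} concern singular examples with alpha invariant slightly above the bound.

Our main theorem treats all terminal threefolds, with no assumption on $\bQ$-factoriality, Picard number or $h^0(-K_X)$. We record a basket by the indices of its points.

\begin{thm}\label{main}
Let $X$ be a K-semistable terminal Fano threefold with $\alpha(X)=\frac14$. Then $X=X'/\mu_m$, where $\mu_m$ acts freely outside a finite set and $X'$ is one of the following:
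\begin{enumerate}
\item $\bP^3$;
\item a hypersurface
\[
X_6=\bigl(xy=z^3+a_4(w_1,w_2)z+a_6(w_1,w_2)\bigr)\subset\bP(1,1,2,3,3)
\]
with $4a_4^3+27a_6^2\neq0$, which has $(-K_{X_6})^3=\frac{64}{3}$;
\item a threefold with basket $\{3,3,7\}$ and $(-K_{X'})^3=\frac{64}{21}$;
\item a threefold with basket $\{3,7,7\}$ and $(-K_{X'})^3=\frac{128}{21}$, or with basket $\{3,3,11\}$ and $(-K_{X'})^3=\frac{128}{33}$.
\end{enumerate}
Conversely, every threefold in (1) or (2) is terminal and K-semistable with $\alpha=\frac14$. So is a general complete intersection $X_{10,12}\subset\bP(1,3,4,5,6,7)$, which is of type (3).
\end{thm}

\begin{cor}\label{cor main}
Let $X$ be a terminal Fano threefold with $h^0(-K_X)\ge7$, or more generally with $(-K_X)^3>\frac{64}{9}$. Then $X$ is K-semistable with $\alpha(X)=\frac14$ if and only if it is $\bP^3$, the quotient of $\bP^3$ by $\mu_5$ with weights $(1,2,3,4)$, or a hypersurface $X_6$ as above.
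\end{cor}

The proof uses a classification in dimension two, which removes the du Val assumption from \cite[Theorem 1.4]{Jia}.

\begin{thm}\label{surf}
A log del Pezzo surface $X$ is K-semistable with $\alpha(X)=\frac13$ if and only if $X=X'/\mu_m$, where
\[
X'=\bigl(xy=g(w,z)\bigr)\subset\bP(1_w,2_z,s_x,s_y),
\]
the integer $s\ge1$ is odd, $g$ has degree $2s$ with $g(0,z)=z^s$, and $\mu_m$ acts freely in codimension one and preserves $(w=0)$.
\end{thm}

In arbitrary dimension we record two short consequences of known results.

\begin{thm}\label{gap}
Let $X\not\cong\bP^n$ be a K-semistable $\bQ$-Fano variety of dimension $n\ge3$ with $\alpha(X)=\frac1{n+1}$.
\begin{enumerate}
\item We have $(-K_X)^n\le\frac12(n+1)^n$, and this bound is attained.
\item Either $X$ is singular in codimension two, or it is not a local complete intersection.
\end{enumerate}
\end{thm}

Theorem \ref{main} falls short of a complete classification, since we cannot answer the following question. We also do not address Jiang's gap conjecture for manifolds \cite[Conjecture 1.6]{Jia}.

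\begin{question}
Does case (4) of Theorem \ref{main} occur? Is every threefold in case (3) a complete intersection $X_{10,12}$?
\end{question}

\section{Preliminaries}

We follow the terminology of \cite{KM}.

\begin{definition}
Let $X$ be a $\bQ$-Fano variety of dimension $n\ge2$. An effective Weil divisor $E$ is \emph{extremal} if $-K_X\sim_\bQ(n+1)E$. We write
\[
R(X,E)=\bigoplus_{k\ge0}H^0(X,\OO_X(kE)),
\]
and denote by $w$ the element of degree one defining $E$.
\end{definition}

\begin{thm}\label{structure}
Let $X$ be a K-semistable $\bQ$-Fano variety of dimension $n\ge2$. Then $\alpha(X)=\frac1{n+1}$ if and only if $X$ has an extremal divisor. Every extremal divisor $E$ has the following properties.
\begin{enumerate}
\item $E$ is prime and $(X,E)$ is plt.
\item $(E,\Diff_E(0))$ is a K-semistable log Fano pair.
\item If $L$ is the $\bQ$-divisor $E|_E$, then
\[
R(X,E)/(w)\cong\bigoplus_{k\ge0}H^0(E,\OO_E(\lfloor kL\rfloor)).
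\]
\end{enumerate}
\end{thm}

The first assertion and (1) follow from \cite[Proposition 3.1]{Jia} and its proof, which applies to any divisor computing $\alpha(X)$. Parts (2) and (3) are due to Liu and Zhuang; see \cite[Proposition 2.11, Lemma 2.12 and Section 3]{LZ}.

We also use the following facts.

\begin{thm}\label{facts}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{LZhu,Zhu})} If $X'\to X$ is a finite Galois morphism of $\bQ$-Fano varieties which is \'etale in codimension one, then $X'$ is K-semistable if and only if $X$ is.
\item \textup{(\cite{BLX,Xu})} K-semistability is open in $\bQ$-Gorenstein families of $\bQ$-Fano varieties.
\item \textup{(\cite{Liu,XZ})} Let $X$ be a K-semistable $\bQ$-Fano variety of dimension $n$, and let $\Gamma$ be the fundamental group of the smooth locus of a germ of $X$. Then $(-K_X)^n\le(n+1)^n/|\Gamma|$.
\end{enumerate}
\end{thm}

\begin{lem}\label{cover}
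Let $X$ be K-semistable with an extremal divisor $E$. Then $X=X'/\mu_m$, where $\mu_m$ acts freely in codimension one, $X'$ is K-semistable, and the preimage $E'$ of $E$ satisfies $-K_{X'}\sim(n+1)E'$. If $X$ is a terminal threefold, then so is $X'$, and the action is free outside a finite set.
\end{lem}

\begin{proof}
Take the cyclic cover defined by the torsion class $K_X+(n+1)E$. It is \'etale over the smooth locus of $X$. Apply Theorem \ref{facts}(1) and \cite[Proposition 5.20]{KM}.
\end{proof}

\section{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $E$ be an extremal divisor. If it were Cartier, then $E^n\ge1$, and $X\cong\bP^n$ by \cite[Corollary 3.2]{Jia}. Hence $E$ has a nontrivial local index one cover at some point, and Theorem \ref{facts}(3) gives the inequality in (1). The quotient of $\bP^n$ by $\operatorname{diag}(-1,-1,1,\dots,1)$ attains it.

For (2), suppose that $X$ is a local complete intersection which is smooth in codimension two. The local ring at a generic point of the non-Cartier locus of $E$ is a complete intersection of dimension at least three. By \cite{Rob}, the Picard group of its punctured spectrum is torsion-free. But $E$ defines a nonzero torsion element of this group.
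\end{proof}

\begin{example}\label{hyp}
Let $n\ge2$, let $s$ be odd, and consider
\[
X=\bigl(xy=g(w_1,\dots,w_{n-1},z)\bigr)\subset\bP(1^{n-1},2,s,s),
\]
where $\deg g=2s$ and $g(0,z)=z^s$. For $s=1$ this is $\bP^n$. Scaling the $w_i$ to zero gives a $\bQ$-Gorenstein degeneration of $X$ to $(xy=z^s)$. The latter is the quotient of $\bP^n$ by $\mu_s$ with weights $(0,\dots,0,1,-1)$, and this action is free in codimension one. So $X$ is K-semistable by Theorem \ref{facts}. By adjunction $(w_1=0)$ is extremal, hence $\alpha(X)=\frac1{n+1}$.
\end{example}

\begin{lem}\label{lift}
Let $E$ be an extremal divisor on $X$, and let $s$ be odd. Suppose that
\[
R(X,E)/(w)\cong\bC[w_2,\dots,w_{n-1},z,x,y]/(xy-g_0),
\]
where the variables have degrees $1,\dots,1,2,s,s$, and $g_0\in\bC[w_2,\dots,w_{n-1},z]$ has degree $2s$ and contains $z^s$ with coefficient one. Then $X$ is as in Example \ref{hyp}, with homogeneous coordinate ring $R(X,E)$ and $w_1=w$.
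\end{lem}

\begin{proof}
Since $w$ is a nonzerodivisor, $R(X,E)$ is generated by $w$ and lifts of the given generators, with a single relation lifting $xy-g_0$. By degree, this relation is $xy+ax+by-c$, where $a,b,c$ do not involve $x,y$, and $a,b$ are divisible by $w$. Replace $x,y$ by $x+b,y+a$.
\end{proof}

\section{Singular surfaces}

\begin{prop}\label{prop surf}
Let $X$ be a K-semistable log del Pezzo surface, and let $E$ be an effective Weil divisor with $-K_X\sim3E$. Then $R(X,E)\cong\bC[w,z,x,y]/(xy-g)$, with $s$ and $g$ as in Theorem \ref{surf}.
\end{prop}

\begin{proof}
By Theorem \ref{structure}, $(X,E)$ is plt and $E\cong\bP^1$. At a singular point $p_i$ of $X$ on $E$, the surface is $\frac1{s_i}(1,q_i)$ and $E$ is defined by the first coordinate. The relation $-K_X\sim3E$ gives $q_i\equiv2\pmod{s_i}$, so $s_i$ is odd.

The divisor $\Diff_E(0)=\sum(1-\frac1{s_i})p_i$ has degree less than $2$ and coefficients at least $\frac23$. Hence there are at most two points $p_i$. In a K-semistable log Fano pair on $\bP^1$, no coefficient exceeds the sum of the others. So either there are no such points, in which case we put $s=1$, or there are two with the same index $s$.

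Adjunction gives $\deg(E|_E)=\frac1s$. The fractional part of $E|_E$ is determined by the two local models $\frac1s(1,2)$. Thus $(E,E|_E)$ depends only on $s$, up to isomorphism and linear equivalence. The divisor $(w=0)$ on $(xy=z^s)\subset\bP(1,2,s,s)$ has the same data. Theorem \ref{structure}(3) therefore gives
\[
R(X,E)/(w)\cong\bC[z,x,y]/(xy-z^s),
\]
and we conclude by Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
Necessity follows from Lemma \ref{cover} and Proposition \ref{prop surf}. Conversely, $X'/\mu_m$ is K-semistable by Example \ref{hyp} and Theorem \ref{facts}(1), and the image of $(w=0)$ is extremal.
\end{proof}

We need one property of the equality case of Theorem \ref{facts}(3). The argument is the one used in \cite{Fuj,Liu,LZ18}.

\begin{lem}\label{scalar}
Let $S$ be a K-semistable log del Pezzo surface with a singular point $\bC^2/\Gamma$, where $\Gamma$ acts freely outside the origin. If $K_S^2=9/|\Gamma|$, then $\Gamma$ contains no nontrivial scalar matrix.
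\end{lem}

\begin{proof}
Let $e$ be the number of scalar matrices in $\Gamma$. Let $\sigma\colon\tilde S\to S$ be given locally by the quotient of the blow-up of the origin, and let $F$ be its exceptional curve. Then $F$ has log discrepancy $2/e$, and $F^2=-e^2/|\Gamma|$. By the Fujita--Li criterion,
\[
\frac{18}{e|\Gamma|}=\frac2eK_S^2\ge\int_0^{3/e}\vol(-\sigma^*K_S-tF)\,dt
\ge\int_0^{3/e}\frac{9-e^2t^2}{|\Gamma|}\,dt=\frac{18}{e|\Gamma|}.
\]
So the volume of $-\sigma^*K_S-tF$ equals its self-intersection for $0\le t\le3/e$. By Zariski decomposition, these divisors are nef.

Put $N=-\sigma^*K_S-\frac3eF$. Then $N^2=0$ and $-K_{\tilde S}=N+(1+\frac1e)F$. The divisor $aN-K_{\tilde S}$ is nef and big for $a\gg0$, so $N$ is semiample and defines a fibration over a curve. For a general fibre $f$, the number $F\cdot f$ is a positive integer. Hence
\[
2=-K_{\tilde S}\cdot f=\Bigl(1+\frac1e\Bigr)F\cdot f,
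\]
which forces $e=1$.
\end{proof}

\section{Singular threefolds}

Until the end of the proof of Proposition \ref{exclude}, $X$ is a K-semistable terminal Fano threefold and $E$ is an effective Weil divisor with $-K_X\sim4E$. Put $d=E^3$.

Since $X$ has isolated singularities, $\Diff_E(0)=0$ and $L=E|_E$ is a Weil divisor. Thus $E$ is a K-semistable log del Pezzo surface with $-K_E\sim3L$ and $K_E^2=9d$. Jiang bounds the volume using the singularities of $X$. We apply Theorem \ref{facts}(3) to $E$ instead, and obtain
\begin{equation}\label{local}
d\le\frac1{|\Gamma_P|}
\end{equation}
for the local fundamental group $\Gamma_P$ of $E$ at every point $P$.

\begin{prop}\label{moving}
If $h^0(E)\ge2$, then $X$ is $\bP^3$ or a hypersurface $X_6$ as in Theorem \ref{main}.
\end{prop}

\begin{proof}
We may take $L$ to be effective. Proposition \ref{prop surf} describes $R(E,L)=R(X,E)/(w)$. By Lemma \ref{lift},
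\[
X=\bigl(xy=g(w_1,w_2,z)\bigr)\subset\bP(1,1,2,s,s)
\]
with $s$ odd. For $s>1$ it has two points of type $\frac1s(1,1,2)$, which are terminal only for $s=3$. In that case we complete the cube in $z$. The other singularities are of type $cA$, and they are isolated exactly when $g$ is reduced.
\end{proof}

For the case $h^0(E)=1$ we use the basket of $X$ \cite[(6.4)]{Reid}. The local torsion class group at a terminal point $P$ is generated by $K_X$ \cite[Corollary 5.2]{Kaw}. As $-K_X\sim4E$, the index $r$ of $P$ is odd and equals the Cartier index of $E$ at $P$. In particular, \emph{$d$ has odd denominator}.

Choose the generator of $\mu_r$ so that the equation of $E$ on the index one cover has weight $1$. A generator of the canonical sheaf then has weight $4$. So every basket point over $P$ has the form $\frac1r(a,-a,4)$ with $\gcd(a,r)=1$. We call $(r,a)$ its \emph{type}, where $a$ is taken modulo $r$ and up to sign.

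\begin{lem}\label{types}
For a basket point of type $(r,a)$ we have $d\le\frac1r$. If $a\not\equiv\pm1$, then $d\le\frac1{2r}$, and
\[
a\equiv\pm3,\qquad 2a\equiv\pm1,\qquad\text{or}\qquad r=7.
\]
For type $(7,3)$ we have $d\le\frac1{35}$. If $d=\frac1r$, then $P$ is a cyclic quotient point of $X$, and $E$ has a singularity $\frac1r(-1,4)$ at $P$.
\end{lem}

\begin{proof}
Let $\tilde E$ be the preimage of $E$ in the index one cover at $P$. It is Cartier and klt, hence smooth or du Val. The order of $\Gamma_P$ is $r$ times the order of the local fundamental group of $\tilde E$. So \eqref{local} gives $d\le\frac1r$. If equality holds, then $\tilde E$ is smooth, hence so is the index one cover. This proves the last assertion.

The basket is obtained from a $\mu_r$-equivariant smoothing of the index one cover. The equation of $\tilde E$ extends to this family as a semi-invariant. At a basket point it becomes a function $h(x,y,z)$ of weight $1$, where $x,y,z$ have weights $a,-a,4$. The surface $(h=0)$ is a deformation of $\tilde E$. So it is smooth or du Val, and its Milnor number is at most that of $\tilde E$.

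Suppose $a\not\equiv\pm1$. Then $r\ge5$ and $h$ has no linear term. Hence $\tilde E$ is singular and $d\le\frac1{2r}$. Moreover $h$ contains a quadratic monomial. The quadratic monomials have weights $0$, $\pm2a$, $4\pm a$ and $8$, which gives the three alternatives.

For type $(7,3)$ the weights are $(3,4,4)$, so $h\in(y,z)^2+(x^5)$. Its Jacobian ideal lies in $(x^4,y,z)$, so $\tilde E$ has Milnor number at least $4$. Its local fundamental group then has order at least $5$, and $|\Gamma_P|\ge35$.
\end{proof}

Let $\bar t$ denote the least nonnegative residue of $t$ modulo $r$, and put $\phi_r(t)=\bar t(r-\bar t)/2r$.

\begin{lem}\label{rr}
We have
\begin{align}
h^0(E)&=2+2d-\sum_Q\phi_Q,\label{rr1}\\
d&=1+\sum_Q\gamma_Q,\label{rr2}
\end{align}
where $Q$ runs over the basket, $\phi_Q=\phi_r(a^{-1})$, and $\gamma_Q$ depends only on the type $(r,a)$ of $Q$. In particular:
\[
\renewcommand{\arraystretch}{1.4}
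\begin{array}{c|ccc}
\text{type}&(r,1),\ r\equiv3\ (4)&(r,1),\ r\equiv1\ (4)&(5,2)\\ \hline
\phi_Q&\frac{r-1}{2r}&\frac{r-1}{2r}&\frac35\\
\gamma_Q&-\frac{r+1}{4r}&\frac{r-1}{4r}&-\frac15
\end{array}
\]
\end{lem}

\begin{proof}
Write $Q$ as $\frac1r(1,-1,b)$ with $b\equiv4a^{-1}$, and put
\[
c_Q(i)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}\phi_r(jb).
\]
This function has period $r$. Locally $kE\sim i_kK_X$ with $4i_k\equiv-k$. Reid's formulas \cite[(10.2), (10.3)]{Reid} give
\[
\chi(kE)=1+\frac{k(k+2)(k+4)}6\,d+\frac k{48}\Bigl(24-\sum_Q\frac{r^2-1}r\Bigr)+\sum_Qc_Q(i_k).
\]
By Kawamata--Viehweg vanishing, $\chi(E)=h^0(E)$ and $\chi(-E)=\chi(-3E)=0$. Since $i_{-3}\equiv i_1+1$ and $i_1b\equiv-a^{-1}$, the difference $\chi(E)-\chi(-3E)$ gives \eqref{rr1}. The equation $\chi(-E)=0$ gives \eqref{rr2} with
\[
\gamma_Q=\frac{r^2-1}{24r}+2c_Q(i_{-1}).
\]

Let $a=1$, so that $b=4$. If $r=4l-1$, then $i_{-1}=l$ and
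\[
\frac{r^2-1}{24r}=\frac{l(2l-1)}{3r},\qquad
\sum_{j=0}^{l-1}\phi_r(4j)=\frac{l(l-1)(4l+1)}{3r}.
\]
Hence $\gamma_Q=-l/r$. If $r=4l+1$, then $i_{-1}=r-l$, and periodicity gives
\[
c_Q(r-l)=l\,\frac{r^2-1}{12r}-\sum_{j=1}^l\phi_r(4j)
=\frac{2l^2(2l+1)-l(l+1)(4l-1)}{3r}.
\]
Hence $\gamma_Q=l/r$. For type $(5,2)$ we have $b=2$, $i_{-1}=4$ and $c_Q(4)=-\frac15$.
\end{proof}

\begin{prop}\label{list}
Suppose $h^0(E)=1$. Then every basket point has type $(r,1)$, and the basket and $d$ are in the following list:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\text{basket}&\{3,3,7\}&\{3,3,11\}&\{3,7,7\}&\{3,3,15\}&\{7,7,7\}&\{3,3,3,5\}\\ \hline
d&\frac1{21}&\frac2{33}&\frac2{21}&\frac1{15}&\frac17&\frac15
\end{array}
\]
\end{prop}

\begin{proof}
Equation \eqref{rr1} reads $\sum\phi_Q=1+2d$, and every $\phi_Q$ is at least $\frac13$. Suppose that $Q$ has type $(r,a)$ with $a\not\equiv\pm1$. Let $\Sigma=1+2d-\phi_Q$ be the contribution of the other points. Recall that $0<2d\le\frac1r$. By Lemma \ref{types} there are five cases.

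(i) $a\equiv\pm3$ and $r\ge11$. Then $\phi_Q\ge\frac{(r-1)(2r+1)}{18r}>1+\frac1r$, so $\Sigma<0$, which is impossible.

(ii) $2a\equiv\pm1$ and $r\ge9$. Then $\phi_Q=1-\frac2r$ and $0<\Sigma\le\frac3r$. This forces $r=9$, $\Sigma=\frac13$ and $d=\frac1{18}$. But $d$ has odd denominator.

(iii) Type $(7,2)$. Then $\phi_Q=\frac67$ and $0<\Sigma\le\frac27<\frac13$, which is impossible.

(iv) Type $(7,3)$. Then $\phi_Q=\frac57$ and $d\le\frac1{35}$, so $0<\Sigma\le\frac{12}{35}$. A point of index at least $5$ contributes at least $\frac25$. Hence $\Sigma=\frac13$ and $d=\frac1{42}$, again with even denominator.

(v) Type $(5,2)$. Then $0<\Sigma\le\frac35$, so there is exactly one other point. By (i)--(iv) its type appears in the table of Lemma \ref{rr}. Now \eqref{rr2} gives $d\ge1-\frac15-\frac13>\frac1{10}$, contrary to Lemma \ref{types}.

So all points have type $(r,1)$. For such a point, $2\gamma_Q-\phi_Q$ equals $-1$ if $r\equiv3\pmod4$, and $0$ otherwise. By \eqref{rr1} and \eqref{rr2}, there are exactly three points of index congruent to $3$ modulo $4$. Let $r_1\le r_2\le r_3$ be their indices. Then
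\[
4d=1-\frac1{r_1}-\frac1{r_2}-\frac1{r_3}+\sum_{r\equiv1\,(4)}\frac{r-1}r .
\]
If there is a point with $r\equiv1\pmod4$, then $\frac{r-1}{4r}\le d\le\frac1r$. Hence $r=5$, equality holds throughout, and the basket is $\{3,3,3,5\}$. Otherwise $d>0$ and $d\le\frac1{r_3}$ give
\[
r_3>3,\qquad\frac1{r_1}+\frac1{r_2}+\frac5{r_3}\ge1 .
\]
The solutions are the five triples in the list.
\end{proof}

\begin{prop}\label{exclude}
The baskets $\{3,3,15\}$, $\{3,3,3,5\}$ and $\{7,7,7\}$ in Proposition \ref{list} do not occur.
\end{prop}

\begin{proof}
In each case $d=\frac1r$ for the largest index $r$. By Lemma \ref{types}, each basket point of index $r$ gives a point $\frac1r(-1,4)$ of $E$, and $K_E^2=\frac9r$. For $r=5$ or $15$, the subgroup $\mu_5$ acts by scalars. This contradicts Lemma \ref{scalar}.

Suppose the basket is $\{7,7,7\}$. Then $E$ has three points $\frac17(1,3)$, and any other singular point is du Val. Let $S\to E$ be the minimal resolution. Each of the three points is resolved by a chain with self-intersections $-3,-2,-2$, and lowers $K^2$ by $\frac37$. Hence $K_S^2=0$ and $\rho(S)=10$. In particular, $E$ has no other singular point.

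Let $\Lambda\subset\Pic(S)$ be spanned by the nine exceptional curves. Its discriminant group is $(\bZ/7)^3$. A primitive nondegenerate sublattice of corank one in a unimodular lattice has cyclic discriminant group. So $\Lambda$ is not primitive, and $\Cl(E)=\Pic(S)/\Lambda$ has an element of order $7$. The corresponding cyclic cover of $E$ is K-semistable of degree $9$. By Theorem \ref{facts}(3) it is smooth, so it is $\bP^2$.

The divisor $L$ pulls back to a $\mu_7$-linearized $\OO_{\bP^2}(1)$. Hence
\[
\Spec R(X,E)/(w)\cong\bC^3/\mu_7 .
\]
The fixed points in $\bP^2$ lie over the three singular points of $E$, where $L$ is not Cartier. So $\mu_7$ acts freely on $\bC^3\setminus\{0\}$, and this singularity is rigid by Schlessinger's theorem \cite{Sch}.

The map $w\colon\Spec R(X,E)\to\bC$ is a deformation of this singularity, and its other fibres are isomorphic to $X\setminus E$. Thus $X\setminus E$ has a singular quotient point. But $X\setminus E$ is Gorenstein and terminal, so its singularities are isolated hypersurface singularities, whose links are simply connected. This is a contradiction.
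\end{proof}

It remains to realize the basket $\{3,3,7\}$.

\begin{prop}\label{ci}
A general $X_{10,12}\subset\bP(1,3,4,5,6,7)$ is a K-semistable terminal Fano threefold with $\alpha=\frac14$ and basket $\{3,3,7\}$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive seventh root of unity. Let $G\subset\operatorname{SL}_3(\bC)$ be the group of order $21$ generated by $\operatorname{diag}(\zeta^4,\zeta^2,\zeta)$ and the cyclic permutation of the coordinates $a,b,c$. The ring $A=\bC[a,b,c]^G$ is Gorenstein with canonical module $A(-3)$. The invariants
\[
abc,\qquad a^3b+b^3c+c^3a,\qquad a^7+b^7+c^7
\]
form a system of parameters. The quotient $\bar A$ of $A$ by them has length $3\cdot4\cdot7/21=4$ and socle in degree $11$.

There are no invariants of degree $1$ or $2$, so $a^2b^3+b^2c^3+c^2a^3$ is nonzero in $\bar A$. By duality, $\bar A$ lives in degrees $0,5,6,11$, and $\bar A\cong\bC[x_5,x_6]/(x_5^2,x_6^2)$. Hence $A$ has generators of degrees $3,4,5,6,7$ and relations of degrees $10$ and $12$. Thus $\bP^3/G=\operatorname{Proj}A[w]$ belongs to the family $X_{10,12}$.

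The group $G$ contains no reflection and no nontrivial scalar, so it acts on $\bP^3$ freely in codimension one. By Theorem \ref{facts}, $\bP^3/G$ is K-semistable, and so is a general member $X=(F_{10}=F_{12}=0)$. Adjunction gives $-K_X\sim4(w=0)$, so $\alpha(X)=\frac14$ and $(-K_X)^3=\frac{64}{21}$.

Let $w,x_3,\dots,x_7$ be the coordinates. After rescaling,
\[
F_{10}|_{w=0}=x_5^2+x_3x_7+x_4x_6+\lambda x_3^2x_4,
\]
whose only critical point is the origin. So $(F_{10}=0)$ is quasi-smooth by Bertini's theorem. On it, the only base point of the forms of degree $12$ is the $x_7$-point. There $dF_{10}$ and $dF_{12}$ are nonzero multiples of $dx_3$ and $dx_5$. Hence $X$ is quasi-smooth, with a point $\frac17(1,4,6)$.

The $x_5$-point and the $(x_4,x_6)$-line do not meet $X$. The $(x_3,x_6)$-line meets $X$ in two points $\frac13(1,1,2)$. There are no other points with nontrivial stabilizer, so $X$ is terminal with basket $\{3,3,7\}$.
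\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X',E')$ be given by Lemma \ref{cover}. If $h^0(E')\ge2$, apply Proposition \ref{moving}. If $h^0(E')=1$, apply Propositions \ref{list} and \ref{exclude}, noting that $(-K_{X'})^3=64d$. The converse follows from Example \ref{hyp}, the description of the singularities of $X_6$ in the proof of Proposition \ref{moving}, and Proposition \ref{ci}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Reid's formula gives $h^0(-K_X)\le\frac12(-K_X)^3+3$. So $h^0(-K_X)\ge7$ implies $(-K_X)^3\ge8>\frac{64}9$. Suppose $X$ is K-semistable with $\alpha(X)=\frac14$, and write $X=X'/\mu_m$ as in Theorem \ref{main}. Comparing degrees, either $X'=\bP^3$, or $X'=X_6$ and $m\le2$.

Let $X'=\bP^3$ and $m>1$. The action is free outside four fixed points, so the basket of $X$ is $\{m,m,m,m\}$. Computing $-K_X\cdot c_2(X)$ in two ways gives
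\[
\frac{24}m=24-4\Bigl(m-\frac1m\Bigr).
\]
Hence $m=5$. The four weights are distinct, so we may take them to be $(1,2,3,4)$.

Let $X'=X_6$ and $m=2$. The involution preserves $E'$, so it acts on $R(X',E')$. We may choose generators on which it acts by signs. At least two of the four generators of odd degree have the same sign, and they span a pointwise fixed line $\ell\subset\bP(1,1,2,3,3)$.

If $z$ is invariant, then the weighted plane spanned by $\ell$ and the $z$-point is pointwise fixed, and it meets $X'$ in a curve. If $z$ is anti-invariant, then so is the equation of $X'$, because it contains $z^3$. All monomials of degree $6$ on $\ell$ are invariant, so $\ell\subset X'$. Both cases contradict the finiteness of the fixed locus. Hence $m=1$.

Conversely, $\bP^3/\mu_5$ is K-semistable by Theorem \ref{facts}(1), and the image of a coordinate plane is extremal. The other two cases are part of Theorem \ref{main}.
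\end{proof}

\end{document}
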